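# Diluted antiferromagnets in a field and the random-field Ising model have the same finite-size scaling at large coordination number

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the three-dimensional diluted antiferromagnet in a field with the Gaussian random-field Ising model when each lattice site carries $n$ spins. Simulations at $n=1$ have reached opposite conclusions on whether these models share a universality class. We prove that for large $n$ they have the same Binder cumulant, finite-size correlation length, and connected and disconnected susceptibilities, up to a normalization and errors that vanish as a power of $n$. The result holds for every dilution and at every point of the critical line with nonzero field and temperature. It extends to systems larger than the Ginzburg length by a power of $n$, so it is not a mean-field statement. The correspondence between the two fields is explicit, and agrees with Cardy's weak-field expression. The case $n=1$ is not covered.

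## I. Introduction

Most experiments on the random-field Ising model (RFIM) are carried out on diluted antiferromagnets in a field (DAFF). Their interpretation rests on the argument of Fishman and Aharony [1] and Cardy [2] that the two systems have the same critical behavior in weak fields.

Ahrens, Xiao, Hartmann and Katzgraber [3] tested this by plotting the Binder cumulant $g$ against the reduced correlation length $\xi_L/L$. They found two distinct curves and concluded that the universality classes appear to differ. Picco and Sourlas [4] later found ground-state values of these ratios compatible with those of the RFIM [5]; see also Ref. [6]. On the mathematical side, an equivalence is known for the thermodynamics [7] and fluctuations [8] of Curie–Weiss models, and a hierarchical version has been analyzed [9]. None of these models has a three-dimensional correlation length. Recent lattice theorems on diluted systems [10,11] concern the presence or absence of order. We know of no rigorous comparison of critical behavior in three dimensions.

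In this paper we give one, for finite-range models with coordination number $6n$. We show that the test of Ref. [3] yields the *same* curve for both models as $n\to\infty$, with an explicit rate and without assuming a weak field. Both models are compared with the ground state of the random-field $\phi^4$ functional [12]. Large coordination has long been used to reach field theories of pure systems [13,14]. Here the difficulty is that the DAFF has no spin-flip symmetry. Its cubic terms, and the correlation between its random field and its random local temperature, are as large by power counting as the terms that are kept.

Section II defines the models and Sec. III reduces them to a minimization problem. Section IV lists the observables and Sec. V proves the equivalence. Section VI discusses the field mapping and the limits of the result.

## II. Models

Each site $x$ of a periodic cubic lattice of even side $L$ is a cell of $n$ Ising spins $S_{xi}$. We set $N=nL^3$ and $m_x=n^{-1}\sum_i\varepsilon_{xi}S_{xi}$. The Hamiltonians are

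$$
\mathcal H_{\rm DAFF}=Jn\sum_{\langle x,y\rangle}m_xm_y-B\sum_{x,i}\varepsilon_{xi}S_{xi},\qquad
\mathcal H_{\rm RFIM}=-Jn\sum_{\langle x,y\rangle}m_xm_y-h\sum_{x,i}\delta_{xi}S_{xi}. \tag{1}
$$

In the DAFF the $\varepsilon_{xi}\in\{0,1\}$ are independent with mean $p\in(0,1)$. In the RFIM $\varepsilon_{xi}=1$ and the $\delta_{xi}$ are independent standard Gaussians. For $n=1$ these are the models of Ref. [3]. We write $\langle\cdot\rangle$ for the thermal average, $\mathbb E$ for the disorder average, and $(-1)^x=(-1)^{x_1+x_2+x_3}$.

We approach the transition along the straight paths

$$
B=6Jp\tau+T\operatorname{artanh}\tau\quad(0<\tau<1),\qquad h=\lambda T\quad(\lambda>0). \tag{2}
$$

Every point with positive temperature and field lies on exactly one path. Put $\theta_{xi}=\operatorname{artanh}\tau$ for the DAFF and $\theta_{xi}=\lambda\delta_{xi}$ for the RFIM. In the RFIM, reverse the spins and fields of the odd cells. Both models then read

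$$
\frac{\mathcal H}{T}=\frac{Kn}{6}\sum_{\langle x,y\rangle}\alpha_x\alpha_y-\sum_{x,i}\varepsilon_{xi}\theta_{xi}S_{xi}+\text{const}, \tag{3}
$$

where $K=6J/T$, $\alpha_x=m_x-m_0$, $m_0=\mathbb Eq$ and $q=\varepsilon\tanh\theta$. Only $K$ varies along a path. Define

$$
\Lambda(u)=\mathbb E\,\varepsilon\ln\cosh(\theta+u)-m_0u,\qquad \Lambda_k=\Lambda^{(k)}(0),\qquad \sigma^2=\operatorname{Var}q,
$$

$$
\mathcal S=\frac32\Big(\frac{\Lambda_3}{\Lambda_2}\Big)^2-\frac{\Lambda_4}{\Lambda_2},\qquad W=\frac{\sigma^2\mathcal S}{\Lambda_2^2}.
$$

The mean-field critical point is $K_0=1/\Lambda_2$, that is, $T_0=6J\Lambda_2$. For the DAFF, $\Lambda_2=p(1-\tau^2)$, $\sigma^2=p(1-p)\tau^2$ and $\mathcal S=2$. For the RFIM, $\Lambda_2=\mathbb E\operatorname{sech}^2\lambda\delta$ and $\Lambda_3=0$. Hence

$$
W_{\rm DAFF}=\frac{2(1-p)\tau^2}{p(1-\tau^2)^2},\qquad
W_{\rm RFIM}=\frac{\mathbb E[\tanh^2\lambda\delta]\;\mathbb E[(1-\delta^2)\operatorname{sech}^2\lambda\delta]}{\lambda^2\,(\mathbb E\operatorname{sech}^2\lambda\delta)^3}. \tag{4}
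$$

The reference model is the minimizer $\phi^*$ of

$$
\mathcal E(\phi)=\frac12\sum_{\langle x,y\rangle}(\phi_x-\phi_y)^2+\sum_x\Big(\frac r2\phi_x^2+\frac w4\phi_x^4-\zeta_x\phi_x\Big),
\qquad r=6\Big(\frac T{T_0}-1\Big),\quad w=\frac{36W}{n}, \tag{5}
$$

with independent standard Gaussians $\zeta_x$. It is almost surely unique, because every minimizer is a subgradient of the convex function $\zeta\mapsto-\min\mathcal E$.

The dimensionless coupling of Eq. (5) at scale $L$ is $wL^3$, so the Ginzburg length is of order $n^{1/3}$. For a small fixed $\kappa>0$ we work in the window

$$
n^{1/3-\kappa}\le L\le n^{1/3+\kappa},\qquad |r|\le n^{-2/3+\kappa}. \tag{6}
$$

In it $wL^3$ can diverge as a power of $n$.

## III. Method

### A. Conventions and tools

The path is fixed and $n$ is large. The letter $C$ denotes absolute constants, whereas $c>0$ and the constants in $O(\cdot)$ may depend on the path. We write $U\lesssim U'$ for $U\le n^{C\kappa}U'$, and $\tilde O(U)$ for a quantity of modulus $\lesssim U$. Thus $L^3\lesssim n$.

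An event is *typical* if its complement has probability smaller than every power of $1/n$. By Markov's inequality, an event typical for the joint law of disorder and spins is typical for the Gibbs measure of a typical sample.

We use the following standard facts.

**(a)** A normalized sum of $n$ i.i.d. bounded centered variables can be coupled to a Gaussian of the same variance so that every $L^s$ norm of the difference is $O(n^{-1/2})$. The monotone coupling does this for all $s$ at once [15].

**(b)** A sum of independent Bernoulli variables with integer mean and variance $s^2$ equals its mean with probability $(2\pi s^2)^{-1/2}(1+O(1/s))$ [16].

**(c)** Let $\gamma$ be a centered Gaussian measure with Cameron–Martin norm $|\cdot|$, and let $\mathcal A$ be a symmetric set with $\gamma(\mathcal A)\ge\frac12$. Then $\gamma(\mathcal A+v)\ge\frac12e^{-|v|^2/2}$ and $\gamma(\operatorname{dist}(\cdot,\mathcal A)>t)\le e^{-t^2/2}$ [17].

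**(d)** Let $(U_x,U'_x)$ be independent pairs of centered variables with bounded moments of all orders. Then, typically,
$$
\sum_x c_xU_x=\tilde O(\|c\|_2),\qquad \sum_{x\ne y}c_{xy}U_xU'_y=\tilde O(\|c\|_2).
$$
The first bound is the Marcinkiewicz–Zygmund inequality. The second follows by applying it twice after a random bipartition of the sites.

### B. Confinement

Let $\Lambda_x(u)=n^{-1}\sum_i\varepsilon_{xi}\ln\cosh(\theta_{xi}+u)-m_0u$. Hoeffding's inequality on a fine grid shows that typically

$$
|\Lambda_x^{(k)}(u)-\Lambda^{(k)}(u)|\lesssim n^{-1/2},\qquad k=1,2,3, \tag{7}
$$

for all $x$ and all $u$ in a fixed bounded interval.

**Lemma 1.** *We have $\mathcal S>0$, and typically $\max_x|\alpha_x|\lesssim n^{-1/6}$.*

*Proof.* Put $F(\alpha)=\Lambda'(-K_0\alpha)$ and $\Phi=F\circ F$. Then $F$ is decreasing, $F(0)=0$ and $F'(0)=-1$. We claim that

$$
\Phi'(\alpha)\le1-c\alpha^2\qquad(|\alpha|\le2). \tag{8}
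$$

For the DAFF, $F$ is an affine transform of $\tanh$. Hence $F$ and $\Phi$ have negative Schwarzian derivative, which means that $(\Phi')^{-1/2}$ has positive second derivative. Since $\Phi'(0)=1$ and $\Phi''(0)=0$, Eq. (8) follows.

For the RFIM, $\Lambda''$ is the convolution of $\operatorname{sech}^2$ with a Gaussian, so its Fourier transform is positive. It therefore has a strict, nondegenerate global maximum at $0$. This gives $\mathcal S>0$, $|F'|\le1$ everywhere, and $|F'(\alpha)|\le1-c\alpha^2$ for $|\alpha|\le2$. Equation (8) follows again.

Let $\bar\alpha_x$ be the average of $\alpha$ over the neighbors of $x$, and put $u_x=-K\bar\alpha_x$. Given the other cells, the spins in $x$ are independent and $\alpha_x$ has mean $\Lambda_x'(u_x)$. By Hoeffding's inequality and Eq. (7), typically $\alpha_x=F(\bar\alpha_x)+\tilde O(n^{-1/2})$ for all $x$. Because $F$ is decreasing and Lipschitz, the largest and smallest values $\alpha_\pm$ obey

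$$
\alpha_+\le\Phi(\alpha_+)+\tilde O(n^{-1/2}),\qquad \alpha_-\ge\Phi(\alpha_-)-\tilde O(n^{-1/2}).
$$

Integrating Eq. (8) completes the proof. ∎

### C. Effective Hamiltonian

To obtain a density, add independent uniform variables on $(-1/n,1/n)$ to the $\alpha_x$ and call the results $\tilde\alpha_x$. For small $\tilde\alpha_x$, define small $z_x$ and the field $\phi_x$ by

$$
\tilde\alpha_x=z_x+c_*z_x^2,\qquad z_x=(-1)^x\frac{6\sigma}{\sqrt n}\,\phi_x,\qquad c_*=\frac{\Lambda_3}{4\Lambda_2^2}. \tag{9}
$$

The quadratic term is chosen to remove the cubic interaction of the DAFF.

Let $D=\{\max_x|\phi_x|\le n^{1/3+C_1\kappa}\}$, where $C_1$ is a large absolute constant. By Lemma 1, $\phi\in D$ typically. We write $\Theta=6K_0\sigma^2$, and $\nabla$ for the difference along an edge.

**Lemma 2.** *The disorder can be coupled to $\zeta$ so that, for typical samples, minus the logarithm of the density of $\phi$ on $D$ equals*

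$$
\text{const}+\Theta\,\mathcal E(\phi)+n^{-1/2}\sum_x\big[(-1)^xa_x\phi_x+b_x\phi_x^2\big]+R(\phi). \tag{10}
$$

*The triples $(a_x,b_x,(-1)^x\zeta_x)$ are i.i.d. with bounded moments of all orders, $\mathbb Eb_x=0$, and*

$$
|R|\lesssim n^{1/2}+n^{-1/2}\sum|\nabla\phi|^3+n^{-1}\sum|\phi|^3+n^{-2}\sum\phi^6. \tag{11}
$$

*Proof.* Let $I$ and $I_x$ be the Legendre transforms of $\Lambda$ and $\Lambda_x$. Tilt the spins of cell $x$ by the field $I'_x(\alpha_x)$ and apply (b) and Eq. (7). Up to a constant, the weight of a configuration $\alpha$ becomes

$$
\exp\Big\{-n\sum_xI_x(\alpha_x)-\frac{Kn}6\sum_{\langle x,y\rangle}\alpha_x\alpha_y+\sum_xj(\alpha_x)+\tilde O(n^{1/2})\Big\}, \tag{12}
$$

where $j=\frac12\ln I''$. For each edge put $s=(z_x+z_y)/2$ and $t=(z_x-z_y)/2$. Note that $|s|=3\sigma n^{-1/2}|\nabla\phi|$.

*Discreteness and Jacobian.* We have
$$
I_x'(\alpha_x)+K\bar\alpha_x=K_0(\alpha_x+\bar\alpha_x)+O(\alpha_x^2)+\tilde O(n^{-1/2}).
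$$
Replacing $\alpha$ by $\tilde\alpha$ in Eq. (12) therefore costs $O(\sum(|s|+t^2))+\tilde O(n^{1/2})$.

The $j$ term and the logarithm of the Jacobian are sums of a fixed smooth function of $z_x$. Regrouped by edges, they equal a constant plus $O(\sum(|s|+t^2))$. All these errors fit in Eq. (11), because $u\le n^{-1/2}+nu^3$ for $u\ge0$.

*Nonrandom part.* With $I$ in place of $I_x$, the two leading terms of Eq. (12) are $-\frac n6\sum_{\langle x,y\rangle}f$, where
$$
f=I(\tilde\alpha_x)+I(\tilde\alpha_y)+K\tilde\alpha_x\tilde\alpha_y.
$$
This function is even in $t$. Give $t$ weight one and give $s$ and $r$ weight two. Terms of weight at least six are $O(|s|^3+t^6+|r|^3)$.

The derivatives of $I$ at zero are $I_1=0$, $I_2=K_0$, $I_3=-\Lambda_3K_0^3$ and $I_4=3\Lambda_3^2K_0^5-\Lambda_4K_0^4$. The nonconstant terms of $f$ of weight below six are

$$
2K_0(s+c_*t^2)^2+I_3(s+c_*t^2)t^2+\frac{I_4}{12}t^4+\frac{K_0r}6t^2
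=2K_0s^2+\frac{K_0r}6t^2+\frac{K_0^3\mathcal S}{12}t^4 .
$$

The equality uses $4K_0c_*+I_3=0$. Replacing $t^2$ by $(z_x^2+z_y^2)/2$ and $t^4$ by $(z_x^4+z_y^4)/2$ adds only terms of weight at least six. Summing over edges and using Eq. (9), we find that $\frac n6\sum f$ is a constant plus $\Theta$ times the nonrandom part of $\mathcal E$, with an error obeying Eq. (11).

*Random part.* Put $\rho_x=\sqrt n\,\Lambda_x'(0)$ and $\rho_x'=\sqrt n(\Lambda_x''(0)-\Lambda_2)$. Both are normalized sums of bounded centered variables, and $\operatorname{Var}\rho_x=\sigma^2$. Solving $\Lambda_x'(u)=0$ and using Eq. (7) gives

$$
I_x'(0)=-K_0\rho_xn^{-1/2}+\pi_xn^{-1}+\tilde O(n^{-3/2}),\qquad I_x''(0)=K_0+l_xn^{-1/2}+\tilde O(n^{-1}),
$$

and $I_x'''-I'''=\tilde O(n^{-1/2})$ near zero. Here $l_x$ is a fixed linear form and $\pi_x$ a fixed quadratic form in $(\rho_x,\rho'_x)$. Hence

$$
n(I_x-I)(\tilde\alpha_x)=\text{const}+(\pi_x-\sqrt nK_0\rho_x)z_x+\sqrt n\,\big(\tfrac12l_x-K_0c_*\rho_x\big)z_x^2+\tilde O\big(n^{-1/2}+\sqrt n\,|z_x|^3\big).
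$$

Applying (a) independently in each cell, write

$$
\rho_x/\sigma=(-1)^x\zeta_x+n^{-1/2}e_x, \tag{13}
$$

where the $e_x$ are i.i.d. and centered, with bounded moments. We obtain Eq. (10) with $a_x=6\sigma\pi_x-\Theta e_x$ and $b_x=36\sigma^2(\frac12l_x-K_0c_*\rho_x)$. ∎

### D. Removal of thermal fluctuations

Let $\mu=n^{-1/3}$, $A=-\Delta+\mu^2$ and $G=A^{-1}$. With $(\cdot,\cdot)$ the Euclidean product, put $\|v\|^2=(v,Av)$ and $\|v\|_*^2=(v,Gv)$. Define

$$
X=G\zeta,\qquad V(\phi)=\sum_x\Big(\frac{r-\mu^2}2\phi_x^2+\frac w4\phi_x^4\Big),\qquad Q(v)=n^{2/3}+\|v\|^2+n^{-1}\sum_xv_x^4 .
$$

Let $\gamma$ be the centered Gaussian measure with covariance $G/\Theta$. By Lemma 2, the law of $\phi$ on $D$ is $\mathcal Z^{-1}e^{-\Psi(\phi)}\,d\gamma(\phi-X)$. Here $\Psi$ is $\Theta V$ plus the last two terms of Eq. (10).

**Lemma 3.** *For typical samples there is a closed, convex, symmetric set $\mathcal A$ with $\gamma(\mathcal A)\ge\frac12$ and the following property. If $Y\in\mathcal A$, then $\max|Y|\lesssim1$. If moreover $\phi=X+Y+v\in D$, then*

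$$
\big|\Psi(\phi)-\Theta V(X+v)-n^{-1/2}(b,X^2)\big|\lesssim n^{-1/6}Q(v). \tag{14}
$$

*Proof.* In three dimensions the Fourier representation of $G$ gives
$$
G_{00}\lesssim1,\qquad \sum_yG_{0y}^2\lesssim n^{1/3},\qquad \sum_y(\nabla G_{0y})^2\lesssim1.
$$
By (d), typically

$$
\max|X|+\max|Gb|\lesssim n^{1/6},\qquad \max|\nabla X|+\max|\nabla Gb|+\max|b|\lesssim1. \tag{15}
$$

Two further typical bounds use the staggering:

$$
\|(-1)^xa\|_*^2\lesssim n,\qquad \|bX\|_*^2\lesssim n^{4/3}. \tag{16}
$$

To prove them, note that $\|u\|_*^2\le G_{00}\max_k|\sum_xu_xe^{ikx}|^2$. With (d), this bounds the contribution of $a-\mathbb Ea$. The mean of $a$ multiplies $(-1)^x$, which is an eigenvector of $A$ with eigenvalue above $12$. This proves the first bound.

For the second, write $b_xX_x=G_{00}b_x\zeta_x+b_x\sum_{y\ne x}G_{xy}\zeta_y$. The first term is again $(-1)^x$ times an i.i.d. field. By (d), the Fourier coefficients of the second term are $\tilde O\big((\sum_{x,y}G_{xy}^2)^{1/2}\big)=\tilde O(n^{2/3})$.

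Define $\mathcal A$ by the conditions

$$
\max|Y|\le n^{C\kappa},\qquad |(bX,Y)|\le n^{2/3+C\kappa},\qquad \|bY\|_*\le n^{2/3+C\kappa}.
$$

Under $\gamma$, the variable $(bX,Y)$ has variance $\|bX\|_*^2/\Theta$. The mean of $\|bY\|_*^2$ is $\Theta^{-1}\sum b_xb_yG_{xy}^2\lesssim n^{4/3}$. So $\gamma(\mathcal A)\ge\frac12$ for a suitable $C$.

Now let $\phi=X+Y+v\in D$. Then $\max|v|\lesssim n^{1/3}$ and $\sum\phi^4\lesssim nQ$. Since $Q\ge n^{2/3}$, Hölder's inequality gives

$$
\sum|\phi|^k\lesssim n^{(k+2)/6}Q\qquad(0\le k\le4). \tag{17}
$$

We bound the contributions to Eq. (14) in turn.

1. We have $\sum|\nabla\phi|^3\lesssim n+n^{1/3}\|v\|^2$ and $\sum\phi^6\lesssim n^{2/3}\sum\phi^4$. With Eq. (17), this gives $|R|\lesssim n^{-1/6}Q$.

2. By Eq. (17),
$$
|V(\phi)-V(\phi-Y)|\lesssim\sum\big[n^{-2/3}(1+|\phi|)+n^{-1}(1+|\phi|^3)\big]\lesssim n^{-1/6}Q.
$$

3. Since $\|\phi\|^2\lesssim n+Q$, Eq. (16) gives $|((-1)^xa,\phi)|\lesssim n^{1/2}(n+Q)^{1/2}\lesssim n^{1/3}Q$.

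4. Expand
$$
(b,\phi^2-X^2)=2(bX,Y)+(b,Y^2)+2(bX+bY,v)+(b,v^2).
$$
The first three terms are $\tilde O(n+n^{2/3}\|v\|)=\tilde O(n^{1/3}Q)$. For the last, write $b=A(Gb)$, sum by parts and use Eq. (15):
$$
|(b,v^2)|=\Big|\sum\nabla(Gb)\,\nabla(v^2)+\mu^2(Gb,v^2)\Big|\lesssim(\mu^{-1}+n^{1/6})\|v\|^2\lesssim n^{1/3}Q .
$$

Items 3 and 4 enter $\Psi$ with the factor $n^{-1/2}$, which proves Eq. (14). ∎

The next argument is a quantitative form of the isoperimetric proof of Gaussian large deviations [17].

**Lemma 4.** *Typically $\phi=\psi+Y$, where*

$$
\max|Y|\lesssim1,\qquad \mathcal E(\psi)-\mathcal E(\phi^*)\lesssim n^{1/2},\qquad \sum\big(\phi^4+\psi^4+\phi^{*4}\big)\lesssim n^{5/3}. \tag{18}
$$

*Proof.* Put
$$
\mathcal F(v)=\tfrac12\|v\|^2+V(X+v)=\mathcal E(X+v)+\tfrac12(\zeta,G\zeta).
$$
Its minimum $\mathcal F_*$ is attained at $v_*=\phi^*-X$. We have $\mathcal F_*\le\mathcal F(0)\lesssim n^{2/3}$ and $V(\phi)\ge\frac w8\sum\phi^4-\tilde O(n^{2/3})$. Therefore

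$$
Q(v)\lesssim n^{2/3}+\mathcal F(v)-\mathcal F_* . \tag{19}
$$

In particular $\max|v_*|^2\le G_{00}\|v_*\|^2\lesssim n^{2/3}$. This bound and those on $X$ and $\mathcal A$ do not involve $C_1$. We can thus choose $C_1$ so that $X+v_*+\mathcal A\subset D$.

Absorb the constant $n^{-1/2}(b,X^2)$ into $\mathcal Z$. Integrating over $X+v_*+\mathcal A$ and using Eq. (14) and (c), we get

$$
\mathcal Z\ge\tfrac12\exp\{-\Theta\mathcal F_*-\tilde O(n^{1/2})\}. \tag{20}
$$

For arbitrary $\phi$, let $Y$ be the point of $\mathcal A$ nearest to $\phi-X$ in the norm $\|\cdot\|$, and put $v=\phi-X-Y$. With $\omega=n^{-1/6}$, fact (c) implies
$$
\int e^{(1-\omega)\Theta\|v\|^2/2}\,d\gamma\le1/\omega.
$$
On $D$, Eqs. (14) and (19) give

$$
-\Psi(\phi)\le\frac{1-\omega}2\Theta\|v\|^2-\Theta\mathcal F_*-\frac\Theta2\big(\mathcal F(v)-\mathcal F_*\big)+\tilde O(n^{1/2}).
$$

Combining this with Eq. (20), the event $\{\phi\in D,\ \mathcal F(v)-\mathcal F_*>E\}$ has probability at most $2\omega^{-1}\exp\{-\Theta E/2+\tilde O(n^{1/2})\}$. Take $E=n^{1/2+C\kappa}$ with $C$ large, and set $\psi=X+v$. The last bound in Eq. (18) follows from Eq. (19). ∎

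## IV. Observables

In the variables of Eq. (3), the order parameter of both models is staggered. Put $M_k=L^{-3}\sum_x(-1)^xm_xe^{ikx}$ and $M=M_0$. For $k=0$ and $k_{\min}=(2\pi/L,0,0)$ we define

$$
g=\frac12\Big(3-\frac{\mathbb E\langle M^4\rangle}{(\mathbb E\langle M^2\rangle)^2}\Big),\qquad
\chi_{\rm dis}(k)=N\,\mathbb E\langle|M_k|^2\rangle,\qquad
\chi_{\rm con}=\frac NT\,\mathbb E\big(\langle M^2\rangle-\langle M\rangle^2\big),
$$

$$
\xi_L=\frac1{2\sin(\pi/L)}\Big(\frac{\chi_{\rm dis}(0)}{\chi_{\rm dis}(k_{\min})}-1\Big)_+^{1/2}.
$$

The denominator of $g$ is the usual one. Reference [3] prints $\mathbb E\langle M^2\rangle^2$, with the square inside the disorder average. With that choice, Eq. (21) below gives $g\to1$ for both models.

For the reference model, put $P_k=L^{-3/2}\sum_x\phi_x^*e^{ikx}$ and $Z=L^{-3/2}\sum_x\zeta_x$. Define $g^*$ from the moments of $P_0$ and $\xi_L^*$ from $\chi^*_{\rm dis}(k)=\mathbb E|P_k|^2$. Finally, $\chi^*_{\rm con}=\mathbb E(P_0Z)$ is the response of $\mathbb E\phi_x^*$ to a uniform field. All starred quantities depend only on $(L,r,w)$.

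## V. Results

**Theorem.** *There are absolute constants $\kappa_0>0$ and $C$ with the following property. Fix $\kappa\in(0,\kappa_0)$, either model, and any path (2). For all large $n$, uniformly in the window (6),*

$$
|g-g^*|+\Big|\frac{\chi_{\rm dis}(k)}{36\sigma^2\chi^*_{\rm dis}(k)}-1\Big|+\Big|\frac{J\chi_{\rm con}}{\chi^*_{\rm con}}-1\Big|\le n^{-1/12+C\kappa},
\qquad \frac{|\xi_L-\xi_L^*|}{L}\le n^{-1/24+C\kappa}.
$$

*Proof.* Atypical events contribute negligibly to all averages below. Indeed, the spin observables are bounded by powers of $n$, and so is each moment of $\phi^*$, because $\mathcal E(\phi^*)\le0$.

*Step 1: the order parameter follows the ground state.* Let $f$ be one of the unit vectors proportional to $1$, $\cos k_{\min}x$ or $\sin k_{\min}x$. Put
$$
P=(f,\phi^*),\qquad Z_f=(f,\zeta),\qquad \hat P=\frac{\sqrt n}{6\sigma}\sum_xf_x(-1)^xm_x.
$$
The constant $m_0$ drops out of $\hat P$. By Eqs. (9) and (18), typically $\hat P=(f,\psi)+\tilde O(n^{1/2})$ and $|P|+|\hat P|\lesssim n^{2/3}$.

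The functional $\mathcal E$ may have competing minima. We control them by shifting the Gaussian field, as in Refs. [18,19]. Let
$$
e(t)=\max_\phi\{t(f,\phi)-\mathcal E(\phi)\},\qquad \bar e(t)=\mathbb Ee(t).
$$
Insert $\psi$ and $\phi^*$ in the definitions of $e(\pm t)$. For $t>0$ this gives

$$
t\,|(f,\psi)-P|\le e(t)+e(-t)-2e(0)+\mathcal E(\psi)-\mathcal E(\phi^*).
$$

The parameter $t$ shifts $\zeta$ by $tf$, so $\bar e'(t)=\mathbb E(Pe^{tZ_f-t^2/2})$. It follows that $\bar e''(0)=\mathbb E(PZ_f)$, and that $\bar e''(t)\lesssim n^{2/3}$ for $|t|\le1$. The nonnegative variable $e(t)+e(-t)-2e(0)$ thus has mean $\tilde O(n^{2/3}t^2)$. Choosing $t=n^{-1/12}$ gives

$$
\mathbb E\langle|\hat P-P|\rangle\lesssim n^{7/12}. \tag{21}
$$

*Step 2: lower bounds.* Insert $\phi^*\pm sf$ in the definitions of $e(\pm t)$:

$$
e(t)+e(-t)-2e(0)\ge2ts-s^2\big(f,(-\Delta+r+3w\phi^{*2})f\big)-\frac w2s^4\sum f^4 .
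$$

By Eqs. (6) and (18), the quadratic form has mean at most $H=n^{-2/3+C\kappa}$. Take expectations, set $s=t/H$ and let $t\to0$. With the Cauchy–Schwarz inequality we obtain

$$
(\mathbb EP^2)^{1/2}\ge\mathbb E(PZ_f)=\bar e''(0)\ge n^{2/3-C\kappa}. \tag{22}
$$

By Eqs. (21) and (22), the second and fourth moments of $\hat P$ and $P$ agree with relative error $\tilde O(n^{-1/12})$. The ratios defining $g$ and $\xi_L$ are $\lesssim1$. This proves the statements on $g$, $\chi_{\rm dis}$ and $\xi_L$. The exponent for $\xi_L$ is halved by the square root.

*Step 3: the connected susceptibility.* This quantity is too small to be read off from Eq. (21), so we derive an approximate integration by parts.

Replace the disorder $(\varepsilon,\theta)$ of one spin in cell $x$ by an independent copy $(\varepsilon',\theta')$. A prime will mark the resampled system. Summing over that spin shows that the law of the other spins is reweighted by $U(u_x)$, where

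$$
U(u)=\Big(\frac{\cosh(\theta'+u)}{\cosh\theta'}\Big)^{\varepsilon'}\Big(\frac{\cosh(\theta+u)}{\cosh\theta}\Big)^{-\varepsilon}.
$$

The spin itself contributes at most $1/N$ to $M$. Hence, with thermal covariances,

$$
\langle M\rangle'-\langle M\rangle=\frac{\operatorname{Cov}(M,U(u_x))}{\langle U(u_x)\rangle}+O(1/N).
$$

By Lemma 1, typically $|u_x|\lesssim n^{-1/6}$. On this interval $U=1+\tilde O(n^{-1/6})$ and $dU/du=q'-q+\tilde O(n^{-1/6})$. Continuing $U$ affinely outside the interval changes the averages negligibly.

In the variables $(-1)^xS_{xi}$ the model is ferromagnetic, and both $M$ and $(-1)^xu_x$ are increasing. The FKG inequality [20] gives $c_x:=(-1)^x\operatorname{Cov}(M,u_x)\ge0$. It also gives $|\operatorname{Cov}(M,\Gamma(u_x))|\le\operatorname{Lip}(\Gamma)\,c_x$ for any Lipschitz $\Gamma$, since $\operatorname{Lip}(\Gamma)(-1)^xu_x\pm\Gamma(u_x)$ is increasing. Thus, for typical samples,

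$$
(-1)^x\big(\langle M\rangle'-\langle M\rangle\big)=\big(q'-q+\tilde O(n^{-1/6})\big)c_x+O(1/N).
$$

Exchangeability gives
$$
\mathbb E[(q-m_0)\langle M\rangle]=\tfrac12\mathbb E[(q'-q)(\langle M\rangle'-\langle M\rangle)].
$$
We sum this over all spins with the signs $(-1)^x$. The average of $\frac12(q'-q_{xi})^2$ over $q'$ and $i$ is typically $\sigma^2+\tilde O(n^{-1/2})$. Also $\sum_xc_x=KL^3\operatorname{Var}M$. Therefore

$$
\mathbb E\Big[\langle M\rangle\sum_{x,i}(-1)^x(q_{xi}-m_0)\Big]=\big(1+\tilde O(n^{-1/6})\big)\,6\sigma^2J\chi_{\rm con}+O(1). \tag{23}
$$

By Eq. (13) and (d), the sum on the left is typically $\sigma\sqrt N\,(Z+\tilde O(n^{-1/2}))$. For constant $f$ we have $\sqrt NM=6\sigma\hat P$. By Eq. (21), the left side of Eq. (23) is therefore $6\sigma^2(\chi^*_{\rm con}+\tilde O(n^{7/12}))$. The lower bound (22) completes the proof. ∎

The function $W_{\rm RFIM}(\lambda)$ is continuous. It tends to $0$ as $\lambda\to0$ and to $\pi/2$ as $\lambda\to\infty$. Given $p$ and $\tau$, we can thus choose an integer $\ell\ge1$ and a slope $\lambda$ with

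$$
W_{\rm RFIM}(\lambda)=W_{\rm DAFF}(p,\tau)/\ell . \tag{24}
$$

One may take $\ell=1$ whenever $W_{\rm DAFF}<\pi/2$.

**Corollary.** *Take a DAFF with $n$ spins per cell and an RFIM with $n/\ell$ spins per cell, related by Eq. (24). At equal $L$ and equal $T/T_0$ in the window (6), their values of $g$, $\xi_L/L$, $\ln\chi_{\rm con}$ and $\ln(\chi_{\rm dis}/\sigma^2)$ differ by at most $n^{-1/24+C\kappa}$.*

*Proof.* The two models have the same $(L,r,w)$. Apply the theorem to each, with $2\kappa$ in place of $\kappa$. ∎

It remains to check that the window contains the whole curve of $g$ against $\xi_L/L$.

**Proposition.** *Let $n^{1/3}\le L\le n^{1/3+\kappa/10}$ and $n\to\infty$. Then $(g,\xi_L/L)\to(0,0)$ at $r=n^{-2/3+\kappa}$, and $(g,\xi_L/L)\to(1,\infty)$ at $r=-n^{-2/3+\kappa}$.*

*Proof.* By the theorem it suffices to treat the reference model. The Gaussian field $X_r=(-\Delta+|r|)^{-1}\zeta$ has variance $O(|r|^{-1/2})$.

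For $r>0$, we have $(-\Delta+r)(\phi^*-X_r)=-w\phi^{*3}$. The maximum principle gives $\max|\phi^*|\le2\max|X_r|$. If $-\Delta f=\hat k^2f$ with $f$ as in Step 1, then
$$
(r+\hat k^2)P=Z_f-w(f,\phi^{*3}).
$$
The last term has $L^4$ norm $O(wL^{3/2}r^{-3/4}\ln^{3/2}n)\to0$, and $\hat k^2/r\to0$. The first claim follows.

For $r<0$, put $\phi_0^2=|r|/w$. Up to a constant,

$$
\mathcal E(\phi)=\frac12\sum|\nabla(\phi-X)|^2+\frac w4\sum(\phi^2-\phi_0^2)^2-\mu^2(X,\phi).
$$

For the trial field $\phi_0+X_r$, each term has mean modulus $O(L^3|r|^{1/2})$. For the first term this follows from the Fourier sum $\sum_{k\ne0}r^2\hat k^{-2}(\hat k^2+|r|)^{-2}$. For any field,

$$
\mu^2|X_x\phi_x|\le\mu^2|X_x|\phi_0+\frac w8(\phi_x^2-\phi_0^2)^2+\frac{2\mu^4X_x^2}{|r|},
$$

and the first and last terms on the right have mean $O(|r|^{1/2})$. Comparing $\phi^*$ with the trial field gives

$$
\mathbb E|\nabla(\phi^*-X)|^2+w\,\mathbb E(\phi_x^{*2}-\phi_0^2)^2=O(|r|^{1/2}).
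$$

Hence $\mathbb E(\phi_x^{*2}-\phi_0^2)^2=o(\phi_0^4)$. Let $\bar\phi$ be the spatial mean of $\phi^*$. The Poincaré inequality gives
$$
\mathbb E(\phi^*_x-\bar\phi)^2=O(L^2|r|^{1/2}+n^{1/3})=o(\phi_0^2).
$$
Thus $\mathbb E\bar\phi^2\sim\phi_0^2$, and $\mathbb E\bar\phi^4\le\mathbb E\phi_x^{*4}\sim\phi_0^4$. It follows that $g^*\to1$. By Parseval's identity, $\chi^*_{\rm dis}(k_{\min})/\chi^*_{\rm dis}(0)\to0$. ∎

## VI. Discussion

The corollary and the proposition show that the parametric curves $(\xi_L/L,\,g)$ of the two models merge along their entire length. For the sizes in the proposition, the passage from disorder to order occurs within $O(n^{-2/3+\kappa})$ of the lines

$$
T_0=6Jp(1-\tau^2),\quad B_0=6Jp\big[\tau+(1-\tau^2)\operatorname{artanh}\tau\big];\qquad
T_0=6J\,\mathbb E\operatorname{sech}^2\lambda\delta,\quad h_0=\lambda T_0 .
$$

These are the large-$n$ counterparts of the phase boundaries fitted in Ref. [3].

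Equation (24) maps the DAFF line into the RFIM line at all fields. In weak fields, $B_0\simeq12Jp\tau$, $W_{\rm DAFF}\simeq2(1-p)\tau^2/p$ and $W_{\rm RFIM}\simeq2\lambda^2$. For $\ell=1$ the map becomes

$$
h\simeq\frac{\sqrt{1-p}}{2p^{3/2}}\,B,\qquad\text{or}\qquad \Big(\frac h{T_{\rm RFIM}}\Big)^2\simeq\frac{1-p}{4p}\Big(\frac B{T_{\rm DAFF}}\Big)^2 . \tag{25}
$$

Cardy's expression, as quoted in Ref. [3], is
$$
\frac{p(1-p)(T_c^{\rm pure}/T)^2(B/T)^2}{(1-\theta^{MF}/T)^2}.
$$
It reproduces the second relation in Eq. (25) if one sets $T_c^{\rm pure}=6J$, $T=6Jp$ and $\theta^{MF}=-6Jp$. It must then be read as the *variance* of the reduced random field. Reference [3] equates it with the field itself and takes $\theta^{MF}$ positive.

The equivalence carries over to finite-size estimates of the exponents. The quotient estimates
$$
2-\eta=\log_2\frac{\chi_{\rm con}(2L)}{\chi_{\rm con}(L)},\qquad 4-\bar\eta=\log_2\frac{\chi_{\rm dis}(0;2L)}{\chi_{\rm dis}(0;L)}
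$$
agree for the two models, up to a negative power of $n$, whenever both sizes lie in the window. So do the curves whose collapse defines $\nu$. This includes sizes with $wL^3\to\infty$, where perturbation theory about the mean field fails. The proof does not need the values of the exponents or their existence.

The result has two limits. First, $L$ is bounded by a power of $n$, so we do not treat $L\to\infty$ at fixed $n$, and we prove nothing about $n=1$. In particular, we do not identify the cause of the discrepancy reported in Ref. [3]. Second, the path is fixed, which excludes the end points $T=0$ and $B=0$ of the critical line.

## VII. Conclusions

For three-dimensional models with large coordination number, the DAFF and the Gaussian RFIM have the same finite-size scaling functions, on scales that exceed the Ginzburg length by a power of the coordination number. This covers all the observables used in Ref. [3] to compare universality classes. It holds at every dilution and at arbitrary nonzero field on the finite-temperature critical line, with the explicit correspondence (24). Extending the comparison to unbounded sizes at fixed coordination number remains open.

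## References

[1] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979).

[2] J. L. Cardy, Phys. Rev. B **29**, 505 (1984).

[3] B. Ahrens, J. Xiao, A. K. Hartmann, and H. G. Katzgraber, Phys. Rev. B **88**, 174408 (2013), arXiv:1302.2480.

[4] M. Picco and N. Sourlas, *Diluted antiferromagnetic 3D Ising model in a field*, arXiv:1409.1795.

[5] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

[6] L. A. Fernández, V. Martín-Mayor, and D. Yllanes, Phys. Rev. B **84**, 100408 (2011).

[7] J. F. Perez, L. F. Pontin, and J. A. Baêta Segundo, Phys. Lett. A **116**, 287 (1986).

[8] J. M. G. Amaro de Matos, J. A. Baêta Segundo, and J. F. Perez, J. Phys. A **25**, 2819 (1992).

[9] L. F. Pontin, J. A. Baêta Segundo, and J. F. Perez, J. Stat. Phys. **75**, 51 (1994).

[10] Y. Chen, J. Zhou, R. Liu, and H.-J. Zhou, arXiv:2507.11445.

[11] I. Ayuso Ventura, L. Chiarini, T. Helmuth, and E. Powell, arXiv:2601.05798.

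[12] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[13] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[14] P. Grazieschi, K. Matetski, and H. Weber, arXiv:2303.10242.

[15] S. G. Bobkov, Probab. Theory Relat. Fields **170**, 229 (2018).

[16] J. Pitman, J. Combin. Theory Ser. A **77**, 279 (1997), and references therein.

[17] C. Borell, Invent. Math. **30**, 207 (1975); M. Ledoux, *Isoperimetry and Gaussian analysis*, in Lecture Notes in Mathematics, Vol. 1648 (Springer, 1996).

[18] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[19] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[20] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
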